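\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ds}{\slashed{D}}
\newcommand{\dif}{{\rm d}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cS}{{\cal S}}
\newcommand{\proofbegin}{\noindent{\sc Proof.} }
\newcommand{\proofend}{\hspace{\fill}$\square$\bigskip}

\begin{document}

\begin{center}
{\LARGE Symmetry and Causal Time Evolution in\\[2mm]
Semi-Teleparallel Theories of Gravitation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\begin{abstract}
Semi-teleparallel theories of gravitation are meant to be invariant under
rotations of a preferred triad that are constant along preferred worldlines.
It is shown that, for every action built from this geometry alone, the field
equations lose the invariance wherever the spin density is nonzero. A new
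action is presented whose field equations keep it. Its Cauchy problem is
locally well posed and causal for all data with nonvanishing spin density,
also with Dirac matter. For Kohler's original action, an additional
characteristic cone is expressed through the Ricci tensor. This cone is
superluminal whenever it is nondegenerate and hyperbolic, and the Cauchy
problem is locally well posed on a nonempty open set of data.
\end{abstract}

%-------------------------------------------------------------------------------

\section{Introduction}

A theory of gravitation with a dynamical preferred frame has to determine how
that frame evolves. For a preferred unit vector field, as in Einstein-aether
theory \cite{jac}, hyperbolic formulations are known for a large set of
couplings \cite{sar}. The question is harder for a full tetrad. In the
one-parameter teleparallel theory the initial values do not always fix the
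tetrad \cite{kop,nes}, and related theories have superluminal characteristics
\cite{ong}.

Kohler \cite{koh1} introduced an intermediate geometry, called
semi-teleparallel. A timelike vector field is parallel everywhere, and a
spatial triad is parallel along its worldlines. His aim was a theory in which
the triad matters only up to one constant rotation on each worldline. He gave
an action, its field equations and a coupling to spinors. He expected
difficulties with the time evolution and left it for further study. Later he
combined the triad with the Einstein-aether terms and analysed the weak-field
waves \cite{koh2}. To our knowledge, the nonlinear Cauchy problem has not been
treated in the literature. The results of \cite{sar} do not cover it, since
they involve no dynamical triad.

In this article, we construct a semi-teleparallel theory that has the intended
symmetry and a causal time evolution. We also show that the original theory
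has neither property. Its action is invariant but its field equations are not,
and it carries a mode that is not confined to the light cone. Each defect is
removed by one addition to the action.

Several tools are taken from earlier work. Comoving labels with Lagrange
multipliers are Lin's device from fluid dynamics \cite{bro}, and a
label-dependent shift symmetry appears in \cite{dub}. The description of a
Dirac spinor by a tetrad, a density and a chiral angle goes back to Takabayasi
\cite{tak}. Its relation to axial torsion on a fixed metric was developed in
\cite{bur1,bur2}, and the case of vanishing angle is related to spin fluids in
\cite{fab}. The Cauchy problem for the ordinary Einstein-Dirac system is
treated in \cite{mul,che}, and we square the Dirac equation as in \cite{che}.
Differentiating along the worldlines to obtain a Leray system is
Choquet-Bruhat's method for fluids \cite{cho}.

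In section 2, we prove the obstruction to the symmetry. Section 3 introduces
the new action. In section 4, its field equations are written in spinor
variables and matter is included. Section 5 contains the main result, the
solution of the Cauchy problem. In section 6, we analyse the original action.
Section 7 states the limits of these results.

%-------------------------------------------------------------------------------

\section{Worldline Symmetry}

All fields are smooth and all considerations are local. The metric $g$ has
signature $(-+++)$, and $\nabla$ is its Levi-Civit\`a connection. The preferred
frame is an orthonormal tetrad $e_0=v$, $e_i$ ($i=1,2,3$), and
$\omega_{abc}=g(e_a,\nabla_{e_c}e_b)$. A semi-teleparallel connection has the
components $\omega_{abc}-K_{abc}$, where the contortion satisfies \cite{koh1}
\begin{equation}
 K_{0ij}=\omega_{0ij},\qquad K_{0i0}=\omega_{0i0},\qquad K_{ij0}=\omega_{ij0}.
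\end{equation}
The spatial part ${}^\perp K$, with components $K_{ijk}$, is an independent
field. The first two groups of components form a tensor determined by $g$ and
$v$. The third is the spin rotation $\kappa=K_{ij0}\,e^i\otimes e^j$. Under
$e_i'=e_kU_{ki}$, with an $SO(3)$-valued function $U$, it becomes
\begin{equation}\label{kappa}
 \kappa'=\kappa+\big(v(U)\,U^{-1}\big)_{kl}\,e^k\otimes e^l .
\end{equation}
If $v(U)=0$ and the tensor ${}^\perp K$ is kept fixed, the connection does not
change. We call this a {\em worldline rotation}.

Consider any action whose Lagrangian is built locally from $g$, $v$, the
semi-teleparallel connection and finitely many derivatives. It can be written
as $I[g,v,{}^\perp K,\kappa]$, so worldline rotations leave it invariant. We
define the {\em spin density} $\cS^{kl}=-\cS^{lk}$ by
$\delta I=\int\sqrt{-g}\,\cS^{kl}\delta\kappa_{kl}$, with the other arguments
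held fixed.

\begin{theorem}\label{th1}
A worldline rotation $U$ maps a solution of the field equations of $I$ to a
solution if and only if $\cS^{kl}(\dif U\,U^{-1})_{kl}=0$. Hence all worldline
rotations do so if and only if the spin density vanishes.
\end{theorem}
\proofbegin Fix the function $U$, with $v(U)=0$ on the given solution. The map
$e_i\mapsto e_kU_{ki}$ at fixed $v$ and ${}^\perp K$ is a bijection of the set
of all configurations. The arguments of $I$ at a configuration and at its
image differ only by the last term of Eq.\ (\ref{kappa}). This term vanishes on
the solution, but its variation does not, because $v$ is varied. For any
compactly supported variation, the first variations at the solution and at its
image therefore differ by
\begin{equation}
 \int\dif^4x\sqrt{-g}\;\cS^{kl}\,\delta v^\mu\,(\partial_\mu U\,U^{-1})_{kl}.
\end{equation}
Since $\delta v$ is arbitrary, the first claim follows. The second follows
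because the derivatives of $U$ transverse to the worldlines can be prescribed
freely at a point.
\proofend

The theorem applies to the actions of both \cite{koh1} and \cite{koh2}. It
explains why the non-tensorial coefficients $\omega_{ijk}$ occur in the field
equations of \cite{koh1}. A symmetric theory with nonzero spin density must
therefore contain further variables.

%-------------------------------------------------------------------------------

\section{Action Functional}

We use the axial parts of the contortion,
\begin{equation}
 A_k=\tfrac32\,\epsilon_{ijk}K_{[0ij]},\qquad \zeta=K_{[123]} .
\end{equation}
Up to the factor $-\sqrt{-g}/2G$, the Lagrangian of \cite{koh1} is
\begin{equation}\label{old}
 \cL_0=R+K^{ijk}K_{kji}+\tfrac23\lambda\,A^kA_k ,
\end{equation}
where $R$ is the Riemannian curvature scalar and $\lambda\neq0$. Its spin
density is proportional to $\epsilon^{ijk}A_k$.

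We propose instead
\begin{equation}\label{new}
 \cL=R+K^{ijk}K_{kji}
 +\tfrac23\lambda\sum_k\big(A_k+L\,e_k(\zeta)\big)^2+\pi_I\,v(Z^I).
\end{equation}
Here $L\neq0$ is a constant length. The $Z^I$ ($I=1,2,3$) are scalar fields
with independent differentials, and the $\pi_I$ are multipliers. The equations
$v(Z^I)=0$ make the $Z^I$ labels of the worldlines. With $\alpha=3/(4\lambda)$
and an auxiliary spatial vector $S=S^ke_k$, an equivalent form is
\begin{equation}\label{first}
 \cL=R+K^{ijk}K_{kji}+2S^k\big(A_k+L\,e_k(\zeta)\big)-2\alpha S^kS_k
 +\pi_I\,v(Z^I).
\end{equation}
The vector $S$ is dual to the spin density. A configuration is called
{\em regular} if $s\equiv|S|$ vanishes nowhere.

Let $U=U(Z^1,Z^2,Z^3)$. By Eq.\ (\ref{kappa}), the vector $A=A^ke_k$ changes
by $u_I\,v(Z^I)$, where
$u_I=\frac12\epsilon_{klm}(\partial_IU\,U^{-1})_{kl}\,e_m$. The Lagrangian
(\ref{first}) is thus invariant under
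\begin{equation}\label{sym}
 e_i\mapsto e_kU_{ki}(Z),\qquad \pi_I\mapsto\pi_I-2g(S,u_I),
\end{equation}
with the tensors $S$ and ${}^\perp K$ fixed. This holds for all
configurations, so (\ref{sym}) maps solutions to solutions. On a solution,
every worldline rotation is locally a function of the $Z^I$. {\em The field
equations of (\ref{new}) therefore possess the full worldline symmetry.}

Most of the spatial contortion can be eliminated. Write
$K_{ijk}=\epsilon_{ijl}(\zeta\delta_{lk}+N_{lk})$ with $N$ trace-free. Then
$K^{ijk}K_{kji}=N_{lk}N_{lk}-6\zeta^2$, and the equation for $N$ is $N=0$. In
particular, the condition $K^{ij}{}_j=0$ imposed in \cite{koh1} holds.

%-------------------------------------------------------------------------------

\section{Field Equations and Matter Coupling}

Let $\gamma^a\gamma^b+\gamma^b\gamma^a=2\eta^{ab}$, with $\gamma^0$
anti-Hermitian and $\gamma^i$ Hermitian. Put
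$\Gamma=\gamma^0\gamma^1\gamma^2\gamma^3$, so that $\Gamma^2=-1$, and let
$\gamma^{ab}$, $\gamma^{abc}$ denote antisymmetrized products. On commuting
spinors we use the real symmetric form
$(\psi,\psi')={\rm Re}\,\psi^\dagger i\gamma^0\psi'$. With respect to it,
\begin{equation}\label{adj}
\begin{array}{ll}
 i,\ \gamma^a,\ \gamma^{ab},\ \Gamma\gamma^{ab},\ i\gamma^{abc}&\mbox{are skew},\\
 \Gamma,\ i\gamma^a,\ \gamma^{abc},\ \Gamma\gamma^a&\mbox{are symmetric}.
\end{array}
\end{equation}

On $V=\ker(i\gamma^0-1)\cong\mathbb C^2$, the matrices
$\sigma_k=-\frac i2\epsilon_{ijk}\gamma^{ij}$ act as Pauli matrices. For a
regular configuration, choose a unit element $z\in V$ with
$S_k=s\,z^\dagger\sigma_kz$. Let $\psi$ be the spinor field whose components
in the preferred frame are
\begin{equation}\label{polar}
 \psi=\sqrt s\;e^{-\beta\Gamma/2}z,\qquad\beta=L\zeta .
\end{equation}
Its bilinears are
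\begin{equation}\label{bil}
\begin{aligned}
 r&\equiv(\psi,\psi)=s\cos\beta,&\qquad p&\equiv(\psi,\Gamma\psi)=s\sin\beta,\\
 J^a&\equiv(\psi,i\gamma^a\psi)=s\,v^a,& S^a&=(\psi,\Gamma\gamma^a\psi).
\end{aligned}
\end{equation}
We collect the scalar fields in $y=(z,Z^I,P_I)$, where $P_I=-\pi_I/4s$, and
define
\begin{equation}
 \vartheta={\rm Im}(z^\dagger\dif z)+P_I\,\dif Z^I,\qquad
 B=y^*\vartheta,\qquad F=\dif B .
\end{equation}
Finally, $D_c=e_c+\frac14\omega_{abc}\gamma^{ab}-iB_c$ and
$\Ds=\gamma^cD_c$. The choice of $z$ is unique up to a phase. Changing it
multiplies $\psi$ by the same phase and is a gauge transformation of $B$.

\begin{theorem}\label{th2}
On regular configurations with $N=0$, the Lagrangian (\ref{first}) equals
\begin{equation}\label{dirac}
 \cL=R+4(\psi,\Ds\psi)-4W,\qquad W=\tfrac12\alpha s^2+\frac{3\beta^2}{2L^2}.
\end{equation}
Its field equations are equivalent to those obtained by varying $g$, $\psi$
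and $y$ independently, with $|z|=1$, $r^2+p^2>0$ and a continuous branch of
the angle $\beta$ in Eq.\ (\ref{bil}).
\end{theorem}
\proofbegin We evaluate $(\psi,\Ds\psi)$ in the preferred frame, using
(\ref{adj}) and $e^{-\beta\Gamma/2}\gamma^ce^{-\beta\Gamma/2}=\gamma^c$. The
derivative of $s$ does not contribute. The derivative of $\beta$ gives
$\frac12S^ke_k(\beta)$. The $\gamma^i$ map $V$ to its orthogonal complement,
so the derivative of $z$ gives $s\,{\rm Im}(z^\dagger v(z))$. The term
$-J^cB_c$ cancels this and leaves $\frac14\pi_Iv(Z^I)$. The connection gives
$\frac14s\,\omega_{abc}(z,\gamma^{abc}z)=\frac12S^kA_k$, because
$(z,\gamma^{ijk}z)=0$ and $s\,(z,\gamma^{0ij}z)=\epsilon^{ijk}S_k$. This proves
Eq.\ (\ref{dirac}).

Now refer $\psi$ to a reference frame of $g$. One Weyl half of $\psi$ and the
charge conjugate of the other form a $2\times2$ matrix whose determinant has
modulus proportional to $(r^2+p^2)^{1/2}$. Lorentz transformations, the factor
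$\sqrt s$ and the factor $e^{-\beta\Gamma/2}$ multiply this matrix from the
left by $SL(2,\mathbb C)$, by positive numbers and by phases. For fixed $z$,
the map from the lifted preferred frame, $s$ and $\beta$ to $\psi$ is thus a
covering of $\{r^2+p^2>0\}\cong GL(2,\mathbb C)$. Apart from the gauge phase,
we have made a pointwise and locally invertible change of variables, which
preserves the field equations.
\proofend

The coupling to a Dirac matter field $\varphi$ derived in section 5 of
\cite{koh1} adds a kinetic term $4c(\varphi,\slashed\nabla\varphi)$, with a
constant $c\neq0$, and terms algebraic in $\varphi$, $v$ and $K_{ijk}$. The
Dirac spin tensor is totally antisymmetric, so $K_{ijk}$ enters only through
$\zeta$. Since $v$ and $\zeta$ are functions of $\psi$, the algebraic terms
can be absorbed in $W$.

Accordingly, we put $\Psi=\psi\oplus\varphi$, use the form
$(\psi,\psi')+c(\varphi,\varphi')$, and replace $B$ in $D$ by $qB$, where $q$
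projects on $\psi$. In sections 4 and 5, $W(\Psi)$ may be any smooth function
that is invariant under Lorentz transformations and under the phase of $\psi$.
Define $w$ by $\delta W=2(w,\delta\Psi)$, and let
$t_{ab}=(\Psi,\gamma_{(a}D_{b)}\Psi)$ and $X=J^\mu\partial_\mu$. The field
equations are
\begin{align}
 E&\equiv\Ds\Psi-w=0,\label{eqD}\\
 G_{ab}&=T_{ab}\equiv-2t_{ab}+g_{ab}\big[2(\Psi,w)-2W+(\Psi,E)\big],\label{eqG}\\
 Xy&=0.\label{eqy}
\end{align}
The term $(\Psi,E)$ vanishes on solutions and is included for the sake of
lemma \ref{lem}. To obtain Eq.\ (\ref{eqy}), note that Eq.\ (\ref{eqD}) implies
$\nabla_aJ^a=0$. Variation of $y$ then gives $\dif\vartheta(\delta y,Xy)=0$. On
$|z|=1$ the kernel of $\dif\vartheta$ is the phase direction, and we use the
gauge freedom to remove this component of $Xy$. Eq.\ (\ref{eqy}) implies
$F_{ab}J^b=0$.

We shall repeatedly use the Lichnerowicz formula
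\begin{equation}\label{lich}
 \Ds^2=D^aD_a-\tfrac14R-\tfrac i2\,qF_{ab}\gamma^{ab}.
\end{equation}

\begin{lemma}\label{lem}
If $Xy=0$, then for arbitrary $g$ and $\Psi$
\begin{equation}\label{div}
 \nabla^bT_{ab}=-(\Psi,\gamma_a\Ds E)-(\gamma_aE,w)+2(E,D_a\Psi).
\end{equation}
\end{lemma}
\proofbegin Commuting derivatives in the first line below, and using
Eq.\ (\ref{lich}) in the second, we find
\begin{align*}
 \nabla^b(\Psi,\gamma_bD_a\Psi)&=\nabla_a(\Psi,\Ds\Psi)-2(\Ds\Psi,D_a\Psi)
 +F_{ab}J^b,\\
 \nabla^b(\Psi,\gamma_aD_b\Psi)&=(\Psi,\gamma_a\Ds^2\Psi)+F_{ab}J^b .
\end{align*}
The Riemannian curvature drops out because $(\Psi,\gamma_c\Psi)=0$. The
invariances of $W$ give $(\Psi,\gamma_{ab}w)=0$ and $2(w,D_a\Psi)=\nabla_aW$.
Hence
\[
 (\Psi,\gamma_a\Ds w)=\nabla_a(\Psi,w)-(D_a\Psi,w)+(\gamma_a{}^bD_b\Psi,w)
 =\nabla_a\big[(\Psi,w)-W\big]+(\gamma_aE,w).
\]
Adding the two lines and inserting $\Ds\Psi=w+E$ gives Eq.\ (\ref{div}).
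\proofend

%-------------------------------------------------------------------------------

\section{Time Evolution}

{\em Regular initial data} on a three-manifold $\Sigma$ consist of a Riemannian
metric $h$, an extrinsic curvature $\Theta$, and the values of $\Psi$ and $y$,
with $r^2+p^2>0$ and a branch of $\beta$. Equivalently, besides $h$ and
$\Theta$ one prescribes the preferred frame, $S\neq0$, $\zeta$, $Z^I$, $\pi_I$
and $\varphi$. The vector $v$ need not be normal to $\Sigma$. The data are
subject to the four constraints $(G_{ab}-T_{ab})n^b=0$, where $n$ is the unit
normal and $D_n\Psi$ is eliminated by Eq.\ (\ref{eqD}).

We write $O_l$ for any smooth function of the unknowns $u$ and their
derivatives of order at most $l$. The following classical result is used
\cite{ler,dio,cho}. Consider a system ${\cal P}u=O_{d-1}$, where ${\cal P}$ is
a scalar operator of order $d$ with coefficients $O_{d-1}$, and prescribe
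$\partial_t^lu$ for $l<d$ at $t=0$. Suppose that ${\cal P}$ is strictly
hyperbolic on these data. This means that its symbol at $\xi+\tau\,\dif t$ has
$d$ distinct real roots $\tau$ for every $\xi$ not parallel to $\dif t$. Then
there is a unique smooth solution near each initial point. It depends
continuously on the data, and its domain of dependence is bounded by the
fastest characteristics of ${\cal P}$.

\begin{theorem}\label{th3}
Let $\lambda\neq0$ and $L\neq0$. For all regular initial data, the field
equations of (\ref{new}), with or without Dirac matter, have a smooth solution
near each point of $\Sigma$. The metric, the preferred frame, the
semi-teleparallel connection and the remaining fields are unique up to a
diffeomorphism fixing $\Sigma$. In wave coordinates they depend continuously on
the data. Their values at a point depend only on the data in its causal past
with respect to $g$.
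\end{theorem}
\proofbegin {\em Reduced equations.} Use coordinates $(t,x^i)$, and refer
spinors to the frame $\hat e_a$ obtained from $g$ by Gram-Schmidt
orthonormalization, with $\hat e_0$ normal to the slices. Let $u=(g,\Psi,y)$ and
\[
 \Box=g^{\mu\nu}\partial_\mu\partial_\nu,\qquad
 H_\rho=g^{\mu\nu}\big(\partial_\mu g_{\nu\rho}-\tfrac12\partial_\rho g_{\mu\nu}\big).
\]
As usual, the reduced Einstein equation
\begin{equation}\label{redG}
 G_{\mu\nu}-\nabla_{(\mu}H_{\nu)}+\tfrac12g_{\mu\nu}\nabla^\rho H_\rho=T_{\mu\nu}
\end{equation}
has the form $\Box g=O_1$. The connection of the reference frame is
\[
 \hat\omega_{ab\nu}=g_{\rho\sigma}\hat e^\rho_{[a}\partial_\nu\hat e^\sigma_{b]}
 +\hat e^\rho_{[a}\hat e^\sigma_{b]}\,\partial_\sigma g_{\rho\nu},
\]
so that
\[
 g^{\mu\nu}\partial_\mu\hat\omega_{ab\nu}
 =g_{\rho\sigma}\hat e^\rho_{[a}\Box\hat e^\sigma_{b]}
 +\hat e^\rho_{[a}\hat e^\sigma_{b]}\,\partial_\sigma H_\rho+O_1 .
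\]
Thus second derivatives of $g$ enter this expression only through $\Box g$ and
$\partial H$, and the same is true of $R$. Moreover,
$g^{\mu\nu}\partial_\mu B_\nu=\vartheta(\Box y)+O_1$ and $F=O_1$. By
Eq.\ (\ref{lich}) there are coefficients $c_1$, $c_2$ of type $O_0$ with
\[
 \Ds E=\Box\Psi-iq\,\vartheta(\Box y)\Psi+c_1\cdot\Box g+c_2\cdot\partial H+O_1 .
\]
The reduced spinor equation is defined to be
\begin{equation}\label{redD}
 \Ds E=c_2\cdot\partial H .
\end{equation}
After $\Box g$ is eliminated from it, Eqs.\ (\ref{redG}), (\ref{eqy}) and
(\ref{redD}) state that the following expressions vanish:
\begin{equation}\label{red}
 \cE_g=\Box g+O_1,\qquad\cE_y=Xy,\qquad
 \cE_\Psi=\Box\Psi-iq\,\vartheta(\Box y)\Psi+O_1 .
\end{equation}

{\em Solution of the reduced equations.} On $\Sigma$ set $g_{00}=-1$,
$g_{0i}=0$, $g_{ij}=h_{ij}$ and $\partial_tg_{ij}=2\Theta_{ij}$. Determine
$\partial_tg_{0\mu}$ from $H=0$, then $\partial_ty$ from $Xy=0$, and then
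$\partial_t\Psi$ from $E=0$. The conditions $\partial_t\cE_y=0$, $\cE_g=0$ and
$\cE_\Psi=0$, taken in this order, fix $\partial_t^2u$ on $\Sigma$.

The term $\Box y$ prevents us from treating (\ref{red}) directly as a system of
wave and transport equations. We consider instead
\begin{equation}\label{third}
 X\cE_g=0,\qquad\Box\cE_y=0,\qquad
 X\cE_\Psi+iq\,\vartheta(\Box\cE_y)\Psi=0 .
\end{equation}
Since $[X,\Box]u=O_2$, the third derivatives of $y$ cancel in the last equation,
and the whole system has the form $X\Box u=O_2$. For regular data $J$ is
timelike, so $J^\mu\xi_\mu\neq0$ for every nonzero null covector $\xi$. Hence
$X\Box$ is strictly hyperbolic, and its fastest characteristics are the light
rays. The cited result gives a unique local solution of (\ref{third}).

On this solution, $\cE_g$ and $\cE_y$ obey homogeneous linear hyperbolic
equations with zero Cauchy data, so they vanish. The same argument then applies
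to $\cE_\Psi$. Conversely, every solution of (\ref{red}) solves (\ref{third})
with the data above. The condition $|z|=1$ and the independence of the
$\dif Z^I$ are preserved by $Xy=0$.

{\em Propagation of the constraints.} The divergence of Eq.\ (\ref{redG}) is
\begin{equation}\label{bianchi}
 \nabla^\nu\nabla_\nu H_\mu+R_\mu{}^\nu H_\nu=-2\nabla^\nu T_{\mu\nu}.
\end{equation}
By lemma \ref{lem} and Eq.\ (\ref{redD}), the right side is homogeneous linear
in $E$ and $\partial H$, and it contains no derivative of $E$. Eqs.\
(\ref{redD}) and (\ref{bianchi}) therefore form a homogeneous linear symmetric
hyperbolic system for $(H,\partial H,E)$. On $\Sigma$ we have $H=E=0$. There
the four constraints and Eq.\ (\ref{redG}) also give $\partial_tH=0$. Thus $H$
and $E$ vanish, and Eqs.\ (\ref{eqD})--(\ref{eqy}) hold. Theorem \ref{th2}
returns the preferred frame and the connection.

{\em Uniqueness and causality.} Given any solution, we can reach $H=0$ and the
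above values of $g_{0\mu}$ by solving scalar wave equations for the
coordinates. We can reach $Xz=0$ by solving a transport equation for the phase.
Neither step changes the data, and both respect the causal structure of $g$.
The transformed solution satisfies (\ref{third}) and is therefore the one
constructed above. Continuity and the domain of dependence are inherited from
(\ref{third}).
\proofend

A worldline rotation is fixed by its values on $\Sigma$. It therefore acts on
the data and causes no indeterminacy.

The hypothesis of regularity cannot be dropped. Take any vacuum metric and any
unit timelike field $v$. The condition $A=0$ is an ordinary differential
equation for the triad along each worldline. Together with $S=0$, $K_{ijk}=0$,
$\pi_I=0$ and comoving labels, it gives a solution of both (\ref{old}) and
(\ref{new}). As $v$ can be changed freely away from $\Sigma$, such data do not
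determine the frame. On the other hand, $\nabla_a(sv^a)=0$ shows that $s$
cannot reach zero on a worldline as long as the expansion remains bounded.

For $\lambda>0$, a simple regular solution of both theories is the metric
$-\dif t^2+t^{2/3}\dif{\bf x}^2$, with $v=\partial_t$, $\zeta=\pi_I=0$, and the
comoving triad rotated about $e_3$ through the angle $\lambda^{-1/2}\ln t$.
Theorem \ref{th3} also covers the variant of (\ref{first}) in which $s^2$ is
replaced by $(s-s_0)^2$ with $s_0>0$. In that variant, Minkowski space with an
inertial frame and a constant $S$ of length $s_0$ is itself regular.

%-------------------------------------------------------------------------------

\section{The Original Action}

We now set $L=0$ and omit matter. The labels may be kept or dropped without
affecting the argument, so the Lagrangian (\ref{old}) is included. The equation
for $\zeta$ becomes $\zeta=0$, and Eq.\ (\ref{polar}) holds with $\beta=0$. The
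spinor is thus restricted by $p=0$ and $r>0$. We impose $p=0$ with a multiplier
$m$ by taking
\begin{equation}
 W=\tfrac12\alpha r^2+mp,\qquad w=\alpha r\psi+m\Gamma\psi .
\end{equation}
The field equations are (\ref{eqD})--(\ref{eqy}) and $p=0$. They imply
\begin{equation}
 R_{ab}=-2t_{ab},\qquad\nabla_aS^a=-2sm ,
\end{equation}
so $m$ is a scalar of the geometry. Now $2(w,D_a\psi)=\nabla_aW-p\nabla_am$,
and Eq.\ (\ref{div}) acquires the additional term $-2p\nabla_am$.

We write $\langle\dots\rangle$ for an expression that is homogeneous linear in
the listed quantities, with smooth coefficients. Eq.\ (\ref{lich}) gives the
identity
\begin{equation}\label{box}
\begin{split}
 D^aD_a\psi={}&\big(\gamma^b\Gamma\,\nabla_bm+\alpha\gamma^b\nabla_br
 +\alpha^2r^2+m^2+\tfrac14R+\tfrac i2F_{ab}\gamma^{ab}\big)\psi\\
 &+(\alpha r-m\Gamma)E+\Ds E .
\end{split}
\end{equation}
We contract it with $\Gamma\psi$. The derivative of $m$ drops out because
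$\Gamma\gamma^b\Gamma=\gamma^b$ is skew. If $Xy=0$, only the components
$F_{ij}$ are nonzero in the preferred frame. Since
$(z,i\Gamma\gamma^{ij}z)=0$, the polar form (\ref{polar}) shows that their
contribution is a multiple of $\sin\beta=p/s$. Hence
\begin{equation}\label{pC}
 \tfrac12\nabla^a\nabla_ap=C+\langle p,E,\Ds E\rangle,\qquad
 C\equiv(D^a\psi,\Gamma D_a\psi)+\alpha S^a\nabla_ar .
\end{equation}
Every solution thus satisfies the further first-order equation $C=0$.

The characteristics are governed by the tensor
\begin{equation}
 Q^{ab}=-2t^{ab}-2\alpha S^aS^b .
\end{equation}
On solutions it takes the form
\begin{equation}\label{Q}
 Q^{ab}=R^{ab}-\tfrac23\lambda\,A^aA^b .
\end{equation}
To see its role, consider a weak discontinuity across a surface with conormal
$\xi$, where $g(\xi,\xi)\neq0$ and $\xi(v)\neq0$. Let $\hat g$, $\hat y$,
$\hat\psi$ be the amplitudes of the jumps in the derivatives of order $l\geq3$,
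and let $\hat m$ be that of order $l-1$. In wave coordinates, Eqs.\ (\ref{eqG})
and (\ref{eqy}) give $\hat g=\hat y=0$. Eq.\ (\ref{eqD}) gives
$\hat\psi=\hat m\,\slashed\xi\,\Gamma\psi/g(\xi,\xi)$, which automatically
respects $p=0$. The equation $C=0$ leaves the condition
\begin{equation}
 2\xi_a\big[(D^a\psi,\Gamma\hat\psi)+\alpha S^a(\psi,\hat\psi)\big]
 =\hat m\,\frac{Q(\xi,\xi)}{g(\xi,\xi)}=0 .
\end{equation}
Thus $Q(\xi,\xi)=0$ is a characteristic equation. The corresponding mode
changes $m$ and is not a gauge mode.

Initial data are as in section 5, with $r>0$ and the two additional constraints
$p=0$ and $(\psi,\Gamma D_n\psi)=0$. In a frame whose timelike vector is $n$,
Eq.\ (\ref{eqD}) reads
\begin{equation}\label{D0}
 D_0\psi=\gamma^0\big(\gamma^iD_i\psi-\alpha r\psi-m\Gamma\psi\big).
\end{equation}
For $p=0$, both $(\psi,\gamma_a\gamma^0\Gamma\psi)$ and
$(\psi,\Gamma\gamma^0\Gamma\psi)$ vanish by (\ref{adj}). Consequently $Q$ and
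all the constraints are determined by the data and do not involve $m$.

We call $Q$ {\em hyperbolic} with respect to a covector $\nu$ if, for one sign
$\varepsilon$, the form $\varepsilon Q$ has signature $(+---)$ and
$\varepsilon Q(\nu,\nu)>0$.

\begin{theorem}\label{th4}
Let $L=0$ and $\lambda\neq0$.
\begin{enumerate}
\item[(a)] Suppose that, at a point of a regular solution, $Q$ is hyperbolic
with respect to some timelike covector. Then $Q(\xi,\xi)=0$ for some timelike
covector $\xi$, that is, there is a superluminal characteristic.
\item[(b)] Suppose that, on regular initial data, $Q$ is hyperbolic with respect
to the conormal of $\Sigma$ and all its nonzero null covectors are timelike.
Then a solution exists near each point of $\Sigma$. It is unique up to a
diffeomorphism fixing $\Sigma$ and depends continuously on the data.
\item[(c)] There are data satisfying the hypothesis of (b). There are also data
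for which $Q$ is nondegenerate and not hyperbolic with respect to any timelike
covector. Both properties occur on open sets of data.
\end{enumerate}
\end{theorem}
\proofbegin (a) At the given point, take a frame with $e_0=v$ and $S=se_3$.
Then $\gamma^{012}\psi=\psi$, that is, $\gamma^3\psi=-\Gamma\psi$. It follows
that $t_{33}=(\Gamma\psi,D_3\psi)=\frac12\nabla_3p=0$. Also
$t^a{}_a=(\psi,w)=\alpha s^2$. Hence $Q^{33}=-2\alpha s^2$ and
$Q^a{}_a=2Q^{33}$. In every orthonormal frame with the same $e_3$, this reads
\begin{equation}\label{trace}
 Q^{11}+Q^{22}=Q^{00}+Q^{33}.
\end{equation}
Suppose that no timelike covector is null for $Q$. By continuity,
$\varepsilon Q\geq0$ on all causal covectors. There is a three-space on which
$\varepsilon Q$ is negative definite. It meets the orthogonal complement of
$e^3$ in a space containing a two-plane. This plane contains no nonzero causal
covector, so it is spacelike and we can choose $e^1$, $e^2$ in it. After
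multiplication by $\varepsilon$, the left side of Eq.\ (\ref{trace}) is negative.
The right side is the mean of $\varepsilon Q$ on the null covectors
$e^0\pm e^3$ and is nonnegative. This is a contradiction.

(b) We follow the proof of theorem \ref{th3}. Write $m=X\chi$, with $\chi=0$ on
$\Sigma$, and let $u=(g,\psi,y,\chi)$. Then $m$ and $Q$ are of type $O_1$. We
keep Eqs.\ (\ref{redG}), (\ref{eqy}) and (\ref{redD}). The last of these now
corresponds to
\[
 \cE_\psi=\Box\psi-i\vartheta(\Box y)\psi
 -\gamma^\mu\Gamma\psi\,\partial_\mu X\chi+O_1 .
\]

To obtain an equation for $\chi$, we compute
\[
 \nabla^b\nabla_bC=2(D^a\psi,\Gamma D^bD_bD_a\psi)
 +\alpha S^a\nabla_a\nabla^b\nabla_br+O_2 .
\]
The commutator $[D^bD_b,D_a]\psi$ contains third derivatives only through the
divergence of the Riemann tensor, and hence through $\nabla{\rm Ric}$. We
insert Eq.\ (\ref{box}). The first term yields $-2t^{ab}\nabla_a\nabla_bm$.
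Since $(\psi,\gamma^b\Gamma\psi)=-S^b$, the second yields
$-2\alpha S^aS^b\nabla_a\nabla_bm$. All other third derivatives occur in
$\nabla{\rm Ric}$ and $D\Ds E$. Eliminating these by Eqs.\ (\ref{redG}) and
(\ref{redD}), we obtain
\begin{equation}\label{CC}
 \nabla^b\nabla_bC=\cE_\chi+\langle H,\partial H,\partial^2H\rangle,\qquad
 \cE_\chi=\Box_QX\chi+O_2 ,
\end{equation}
where $\Box_Q=Q^{\mu\nu}\partial_\mu\partial_\nu$. We add $\cE_\chi=0$ to the
reduced equations.

It remains to fix $m$ and $\partial_tm$ on $\Sigma$. By Eq.\ (\ref{D0}),
\[
 \frac{\partial C}{\partial m}
 =-2(D^0\psi,\gamma^0\psi)-2\alpha S^0(\psi,\gamma^0\Gamma\psi)=-Q^{00}.
\]
This is nonzero and independent of $m$, so $C=0$ determines $m$. Among the
second time derivatives of $g$, $y$ and $\psi$, only $\partial_t^2\psi$ depends
on $\partial_tm$, through the term $-\gamma^0\Gamma\psi\,\partial_tm$. Hence
$\partial_tC$ is affine in $\partial_tm$ with the same slope, and
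$\partial_tC=0$ determines $\partial_tm$. The reduced equations then fix all
higher time derivatives on $\Sigma$ recursively, at each order in the sequence
$\chi,y,g,\psi$.

In place of (\ref{third}) we consider
\begin{gather*}
 \Box_QX\cE_g=0,\qquad\Box_Q\Box\cE_y=0,\qquad\Box\cE_\chi=0,\\
 \Box_QX\cE_\psi+i\vartheta(\Box_Q\Box\cE_y)\psi
 +\gamma^\mu\Gamma\psi\,\partial_\mu X\cE_\chi=0 .
\end{gather*}
The fifth derivatives of $y$ and $\chi$ cancel in the last equation, and the
system has the form $\Box_QX\Box u=O_4$. The characteristic covectors of
$\Box_Q$, $\Box$ and $X$ are timelike, null and spacelike, respectively. The
five roots are therefore real and distinct, and the cited result applies. As
before, $\cE_g$, $\cE_y$, $\cE_\chi$ and then $\cE_\psi$ vanish, because they
obey homogeneous linear hyperbolic equations with zero Cauchy data.

Eqs.\ (\ref{bianchi}), (\ref{redD}), (\ref{pC}) and (\ref{CC}) now read
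\begin{align*}
 \nabla^a\nabla_aH&=\langle H,\partial H,E,p\rangle,&
 \Ds E&=\langle\partial H\rangle,\\
 \nabla^a\nabla_ap&=\langle C,p,E,\partial H\rangle,&
 \nabla^a\nabla_aC&=\langle H,\partial H,\partial^2H\rangle .
\end{align*}
We differentiate the first two equations once. This gives a homogeneous linear
symmetric hyperbolic system for $H$ with its derivatives up to second order,
and for $E$, $p$, $C$ with their first derivatives. All its data vanish, so
$H=E=p=0$. Conversely, every solution has $C=0$. In the gauge of theorem
\ref{th3} it therefore satisfies the reduced equations with the same $m$ and
$\partial_tm$, which proves uniqueness.

(c) Take $z$ constant with $\sigma_3z=z$. If labels are present, take $Z^I=x^I$
and $P_I=0$. For constants $s>0$ and $b$, and in the frame adapted to $\Sigma$
and the coordinates, let
\[
 h=e^{2f}\big((\dif x^1)^2+(\dif x^2)^2\big)+(\dif x^3)^2,\qquad
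 \psi=\sqrt s\,\exp(b\,x^1\gamma^{20})\,z .
\]
Let $\Theta_{12}=\Theta_{21}$ and $\Theta_{22}$ be the only nonzero components
of $\Theta$. These and $f$ depend on $x^1$ alone.

The eigenspaces $V_\pm$ of $\gamma^{012}$ are orthogonal. They are preserved by
$\gamma^0,\gamma^1,\gamma^2$ and exchanged by $\gamma^3$ and $\Gamma$. For
$m=0$, the spinors $\psi$ and $D_a\psi$ lie in $V_+$, and $D_3\psi=0$. Hence
$p=0$, $(\psi,\Gamma D_0\psi)=0$ and the third momentum constraint hold
identically. The remaining three constraints are ordinary differential
equations that express $f''$, $\Theta_{12}'$ and $\Theta_{22}'$ through lower
derivatives. We solve them near $x^1=0$ with the initial values
$f=f'=\Theta_{22}=0$ and $\Theta_{12}=-b$. At $x^1=0$ we then have
\[
 D_1\psi=\tfrac b2\gamma^{20}\psi,\qquad D_2\psi=\tfrac b2\gamma^{01}\psi,\qquad
 D_0\psi=(b-\alpha s)\gamma^0\psi ,
\]
and therefore
\begin{equation}\label{ex}
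 Q^{ab}=s\;{\rm diag}\,(2\alpha s-2b,\,-b,\,-b,\,-2\alpha s).
\end{equation}
For $b=\frac45\alpha s$ this is proportional to ${\rm diag}(1,-2,-2,-5)$, which
satisfies the hypothesis of (b). For $b=-\alpha s$ it is proportional to
${\rm diag}(4,1,1,-2)$. This form is hyperbolic only with respect to covectors
with $2\xi_3^2>4\xi_0^2+\xi_1^2+\xi_2^2$, and these are spacelike. Both
properties persist under small changes of $Q$.
\proofend

%-------------------------------------------------------------------------------

\section{Discussion}

The two additions in the Lagrangian (\ref{new}) have separate roles. The labels
restore the worldline symmetry, but by theorem \ref{th4} they do not affect the
superluminal mode. The gradient of the spatial axial torsion restores
causality. In the original theory the chiral angle of $\psi$ is frozen, and the
multiplier that freezes it propagates on the cone of Eq.\ (\ref{Q}). For
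$L\neq0$, the spatial torsion supplies this angle as a dynamical variable, and
only the light cone and the worldlines remain as characteristics. The price is
a derivative of the torsion in the action and a new length scale.

Our results are local and concern nonvanishing spin density. They say nothing
about stability or positivity of energy. Indeed, the data used in theorem
\ref{th4}(c) also satisfy the constraints for $L\neq0$. Their energy density at
$x^1=0$ is $G_{00}=\alpha s^2-2bs$, which can have either sign.

For the original action, part (a) of theorem \ref{th4} and the second example
of part (c) are statements about characteristics. We have not decided
well-posedness when $Q$ is degenerate or when its cone meets the light cone. The
cosmological solution of section 5, where $Q$ has rank two, is such a case.

It would be of interest to combine the Lagrangian (\ref{new}) with the aether
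terms of \cite{koh2}, and to study the limit $L\to0$, which formally resembles
the incompressible limit of a fluid.

%-------------------------------------------------------------------------------

\end{document}
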